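\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fs}{\mathfrak{sl}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\operatorname{cyc}}
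\newcommand{\sw}{\mathrm{sw}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{Sum-of-squares hierarchies for Quantum Max-Cut: the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest eigenvalue of a Quantum Max-Cut Hamiltonian can be bounded by two
hierarchies of semidefinite programs, one built from Pauli matrices and one from
swap operators. We ask at which level these hierarchies become exact for the
complete graph on an odd number $n$ of vertices.

We show that the Pauli hierarchy makes no progress beyond its first level until
level $(n+1)/2$, where it becomes exact. This is the quantum counterpart of the
theorems of Grigoriev, Laurent and Fawzi--Saunderson--Parrilo on Max-Cut. We then
show that the swap hierarchy becomes exact at level $n/4+O(\sqrt{n\log n})$, and
not before level $(n+1)/4$.

The lower bounds come from the rectangular representation of the symmetric group
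with $d$ rows and a non-integer number $n/d$ of columns. They hold in every local
dimension $d$, and we find the exact level at which the local hierarchy for
Quantum Max-$d$-Cut first improves.
\end{abstract}

\keywords{Quantum Max-Cut, sums of squares, Schur--Weyl duality}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}

Let $G$ be a graph on the vertices $1,\dots,n$ with non-negative edge weights
$w_{ij}$, and let $s_{ij}$ be the operator on $(\bC^d)^{\otimes n}$ which swaps two
tensor factors. The Quantum Max-$d$-Cut problem asks for the largest eigenvalue of
$$H_G=\sum_{i<j}w_{ij}(1-s_{ij}).$$
The case $d=2$ is the Quantum Max-Cut problem of Gharibian and Parekh \cite{GP}; for
general $d$ see \cite{CJKKW}.

One proves that $\lmax(H_G)\le\lambda$ by writing $\lambda-H_G=\sum p^{\dagger}p$.
If the operators $p$ are sums of terms acting on at most $k$ factors, the best bound
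$\beta_k(G)$ obtained in this way is level $k$ of the \emph{local hierarchy}. For
$d=2$ this is the Pauli, or quantum Lasserre, hierarchy \cite{NPA,PT}. If the $p$ are
polynomials of degree at most $r$ in the swaps, the best bound $\beta^{\sw}_r(G)$ is
level $r$ of the \emph{swap hierarchy} of Bene Watts, Chowdhury, Epperly, Helton and
Klep \cite{BCEHK}. A closely related hierarchy was introduced by Takahashi, Rayudu,
Zhou, King, Thompson and Parekh \cite{TRZKTP}.

For qubits, the swap hierarchy is always exact at level $\lceil n/2\rceil$, and its
second level is numerically exact for all unweighted graphs with at most $8$ vertices
\cite{BCEHK}. Upper bounds on the error of the Pauli hierarchy were given in
\cite{KLM,ABRB}. In the other direction, the lowest level was shown in \cite{TRZKTP}
to be exact for the complete graph $K_n$ when $n$ is even, and inexact when $n$ is odd.
To our knowledge, the level required for odd $n$ has not been determined for either
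hierarchy.

The classical version of this question has a well-known answer. Grigoriev \cite{Gr}
and Laurent \cite{La} showed that Max-Cut on $K_n$, $n$ odd, requires level $(n+1)/2$.
Fawzi, Saunderson and Parrilo \cite{FSP} showed that this level suffices.

In this paper we answer the quantum question. For $d=2$ and $n$ odd we have
$\lmax(H_{K_n})=(n-1)(n+3)/4$, and we prove that
$$\beta_k(K_n)=\begin{cases}\lmax(H_{K_n})+\frac34 & \text{if } 1\le k\le (n-1)/2,\\[2pt]
\lmax(H_{K_n}) & \text{if } k\ge (n+1)/2.\end{cases}$$
We also prove that the first level $r_n$ at which the swap hierarchy is exact for $K_n$
satisfies
$$\frac{n+1}{4}\;\le\; r_n\;\le\;\frac n4+10\sqrt{n\log n},$$
the upper bound holding for all large $n$. In particular the second level fails for
$K_9$, just outside the range of the experiments in \cite{BCEHK}. For arbitrary $d$ not
dividing $n$, we show that $\beta_k(K_n)=\beta_1(K_n)$ if and only if
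$k\le\min(\lfloor n/d\rfloor+1,\lfloor n/2\rfloor)$.

The lower bounds are obtained by interpolation. When $d$ divides $n$, the optimal states
are the $SU(d)$-invariant vectors, and by Schur--Weyl duality they form the
representation of $S_n$ attached to a rectangle with $d$ rows and $a=n/d$ columns. The
corresponding density matrix is a polynomial in $a$, and we use the same polynomial when
$a$ is not an integer. Evaluating a polynomial family at a forbidden value of the
parameter is the idea behind the work of Grigoriev and its extension by Potechin
\cite{Po}, and behind Deligne's representation theory in complex rank \cite{D}.

The upper bound for the swap hierarchy is the harder part. It does not follow from the
one for the Pauli hierarchy, since a polynomial in the swaps commutes with $SU(2)$, while
the operators in the Pauli certificate do not. We make them invariant by spending
$O(\sqrt{n\log n})$ pairs of qubits on a reference frame, and then remove the resulting
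error exactly.

Our results show that the worst-case level over all graphs is linear in $n$, but they do
not give its leading constant. They also do not give the exact value of $r_n$, or the
level of exactness for $d\ge3$.

\subsection{Notation and structure of the paper}
Throughout, $n,d\ge2$, and $\log$ is the natural logarithm. We call the tensor factors
\emph{sites}. For $y\in\End(\bC^d)$, the operator $y^{(i)}$ acts by $y$ on site $i$. The
groups $S_n$ and $SU(d)$ act on operators by conjugation, and we denote the averages over
these groups by $\sym$ and $\Av$ respectively. The word \emph{invariant} on its own refers
to $SU(d)$.

Section \ref{sec:hier} contains preliminaries on the two hierarchies. In Section
\ref{sec:singlet} we construct the interpolated state and prove its positivity, and in
Section \ref{sec:local} we deduce the results on the local hierarchy. Section
\ref{sec:inv} gives three constructions of invariant sums of squares, which are combined
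in Section \ref{sec:swap} to prove the result on the swap hierarchy. Section
\ref{sec:graphs} records the consequences for arbitrary graphs.

\section{The two hierarchies}\label{sec:hier}

\subsection{Operators of bounded weight}
Let $\cA=\End((\bC^d)^{\otimes n})$. The splitting $\End(\bC^d)=\bC 1\oplus\fs_d$ gives
$$\cA=\bigoplus_{I\subset\{1,\dots,n\}}\fs_d^{\otimes I}.$$

\begin{definition}
We denote by $\cA_k$ the sum of the terms with $|I|\le k$, and say that its elements have
\emph{weight} at most $k$. We denote by $\cB_r$ the span of the products of at most $r$
swaps.
\end{definition}

Both spaces are stable under $S_n$, under $SU(d)$ and under taking adjoints. We have
$\cA_k\cA_l\subset\cA_{k+l}$ and $\cB_r\subset\cA_{2r}$.

\begin{lemma}\label{lem:fft}
Let $d=2$. Then $\cB_r$ is the space of invariant elements of $\cA_{2r}$.
\end{lemma}
\begin{proof}
Let $\sigma_i$ be the vector of Pauli matrices on site $i$. By the first fundamental
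theorem for $SO(3)$ \cite[Chapter II]{We}, the invariants in $\fs_2^{\otimes I}$ are spanned
by products of scalar products $\sigma_i\cdot\sigma_j$ on disjoint pairs, with one triple
product in addition when $|I|$ is odd. Now $\sigma_i\cdot\sigma_j=2s_{ij}-1$, and the triple
product on the sites $i,j,l$ is a multiple of $[s_{ij},s_{jl}]$. Hence these invariants lie
in $\cB_{\lceil|I|/2\rceil}$. The opposite inclusion is clear.
\end{proof}

\subsection{Certificates and pseudo-states}
For a subspace $\cV\subset\cA$, let $\Sigma(\cV)$ be the cone of finite sums
$\sum p^{\dagger}p$ with $p\in\cV$. If $\cV$ is stable under $S_n$ or $SU(d)$, then
$\Sigma(\cV)$ is stable under $\sym$ or $\Av$, as one sees by averaging Gram matrices.

\begin{definition}
For $k,r\ge1$ put
$$\beta_k(G)=\inf\{\lambda:\lambda-H_G\in\Sigma(\cA_k)\},\qquad
\beta_r^{\sw}(G)=\inf\{\lambda:\lambda-H_G\in\Sigma(\cB_r)\}.$$
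A level is \emph{exact} for $G$ if its value is $\lmax(H_G)$. A \emph{pseudo-state} on $\cV$
is a linear functional $L$ on the span of $\cV^{\dagger}\cV$ which is non-negative on
$\Sigma(\cV)$ and satisfies $L(1)=1$.
\end{definition}

Clearly $\beta^{\sw}_r(G)\ge\beta_{2r}(G)\ge\lmax(H_G)$. We recall the standard duality.

\begin{lemma}\label{lem:dual}
The number $\beta_k(G)$ is the maximum of $L(H_G)$ over all pseudo-states $L$ on $\cA_k$.
\end{lemma}
\begin{proof}
Every pseudo-state satisfies $L(H_G)\le\beta_k(G)$. The space $\cA_k$ is spanned by
unitaries, and for unitaries $u,v$ we have
$2\pm(u^{\dagger}v+v^{\dagger}u)=(u\pm v)^{\dagger}(u\pm v)$. So $1$ is an interior point of
$\Sigma(\cA_k)$ in the self-adjoint part of $\cA_{2k}$. The element $\beta_k(G)-H_G$ is not an
interior point, and a separating functional gives a pseudo-state with
$L(H_G)\ge\beta_k(G)$.
\end{proof}

\subsection{The complete graph}
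For $y\in\fs_d$ put $J(y)=\sum_i y^{(i)}$. Choose a basis $y_\alpha$ of $\fs_d$ consisting of
self-adjoint matrices with $\tr(y_\alpha y_\beta)=\delta_{\alpha\beta}$, and let
$$\Omega=\sum_\alpha J(y_\alpha)^2$$
be the Casimir operator. Since $\sum y_\alpha\otimes y_\alpha=s_{12}-1/d$ and
$\sum y_\alpha^2=d-1/d$, we get $\Omega=2\sum_{i<j}s_{ij}+nd-n^2/d$. Therefore
\begin{equation}\label{eq:H}
H_{K_n}=h-\frac{\Omega}{2},\qquad\text{where}\quad h:=\frac{n(d-1)(n+d)}{2d}.
\end{equation}
In particular $\beta_1(K_n)\le h$.

\section{The singlet state in non-integer rank}\label{sec:singlet}

In this section we construct a functional $L$ with $L(\Omega)=0$, whether or not $d$
divides $n$, and prove that it is a pseudo-state up to a high level. We put $a=n/d$.

\subsection{Definition}
Let $X_i=\sum_{l<i}s_{li}$ be the Jucys--Murphy operators. They are self-adjoint and commute
with each other, and $X_i\le i-1$.

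\begin{definition}
For $0\le t\le n$, define an operator on the first $t$ sites by
$$\rho_t=\prod_{i=1}^t\frac{a-X_i}{n-i+1}.$$
Define $L:\cA\to\bC$ by $L(p)=\tr(\rho_np)$.
\end{definition}

By Jucys' identity \cite{Ju},
$$\prod_{i=1}^t(a-X_i)=\sum_{\pi\in S_t}\sgn(\pi)\,a^{\cyc(\pi)}\,\pi ,$$
where $\cyc(\pi)$ is the number of cycles. Hence $\rho_t$ commutes with $S_t$, and $L$ is
$S_n$-invariant. Also $L(p^{\dagger})=\overline{L(p)}$.

\begin{remark}
If $a$ is an integer, $\rho_n$ is obtained from the line $\Lambda^n(\bC^d\otimes\bC^a)$ by
tracing out the factors $\bC^a$. It is then the maximally mixed state on the
$SU(d)$-invariant vectors, and the values of $L$ on permutations are given by Stanley's
formula for rectangular characters \cite{St}. We will not use these facts.
\end{remark}

\begin{lemma}\label{lem:marg}
\mbox{}
\begin{enumerate}
\item We have $L(1)=1$, and $L(p)=\tr(\rho_tp)$ whenever $p$ acts on the first $t$ sites.
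\item If $1\le t\le n$, $p$ acts on the first $t-1$ sites and $y\in\fs_d$, then
\begin{equation}\label{eq:rec}
(n-t+1)\,L\bigl(p\,y^{(t)}\bigr)=-L\Bigl(p\sum_{i<t}y^{(i)}\Bigr).
\end{equation}
\item We have $L(pJ(y))=0$ for all $p\in\cA_{n-1}$ and $y\in\fs_d$. In particular
$L(\Omega)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tr_t$ be the partial trace over site $t$. For any $y\in\End(\bC^d)$ and $i<t$ we have
$\tr_t(s_{it}y^{(t)})=y^{(i)}$, so
$$\tr_t\bigl(\rho_ty^{(t)}\bigr)=\frac{\rho_{t-1}}{n-t+1}\Bigl(a\tr y-\sum_{i<t}y^{(i)}\Bigr).$$
For $y=1$ the right-hand side is $\rho_{t-1}$, because $ad=n$. This proves (1). For traceless
$y$ we get (2), since $\rho_{t-1}$ commutes with $\sum_{i<t}y^{(i)}$. Finally, (2) with $t=n$
says that $L(pJ(y))=0$ if $p$ acts on the first $n-1$ sites, and (3) follows by symmetry.
\end{proof}

\subsection{Positivity}
Fix $k\le n$. Let $S_{n-k}\subset S_n$ be the subgroup which permutes the last $n-k$ sites.
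The first lemma is a form of the symmetry reduction used in \cite{RSST,Po}.

\begin{lemma}\label{lem:red}
An $S_n$-invariant Hermitian form on $\cA_k$ which is non-negative on the $S_{n-k}$-fixed
vectors is non-negative on $\cA_k$.
\end{lemma}
\begin{proof}
Represent the form by a self-adjoint operator with respect to the Hilbert--Schmidt product,
and let $P$ be its negative spectral projection. Then $P$ commutes with $S_n$. If $u$ acts on
the first $k$ sites, $Pu$ is fixed by $S_{n-k}$, and so $Pu=0$. The $S_n$-translates of such
$u$ span $\cA_k$. Hence $P=0$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Every $S_{n-k}$-fixed element $g\in\cA_k$ can be written as
$$g=u+\sum_\alpha p_\alpha J(y_\alpha),$$
where $u$ acts on the first $k$ sites and $p_\alpha\in\cA_{k-1}$.
\end{lemma}
\begin{proof}
Write $J(y)=J'(y)+J''(y)$, the two terms acting on the first $k$ and on the last $n-k$ sites.
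Symmetric tensors are spanned by powers, so the fixed elements of $\cA_k$ are spanned by
$$v\sum y^{(i_1)}\cdots y^{(i_r)}.$$
Here $y\in\fs_d$, the sum is over distinct $i_1,\dots,i_r>k$, and $v\in\cA_{k-r}$ acts on the
first $k$ sites. The sum differs from $J''(y)^r$ by a fixed element of weight less than $r$
acting on the last $n-k$ sites. By induction on $r$, the fixed elements are therefore spanned
by the products $vJ''(z_1)\cdots J''(z_r)$, with $z_i\in\fs_d$ and $v$ as above.

For $r\ge1$ such a product equals
$$vJ''(z_1)\cdots J''(z_{r-1})\,J(z_r)-\bigl(vJ'(z_r)\bigr)J''(z_1)\cdots J''(z_{r-1}).$$
The first term lies in $\cA_{k-1}J(z_r)$. The second is a product of the same kind with $r-1$
in place of $r$. A second induction on $r$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:pos}
If $k\le a+1$ and $2k\le n$, then $L$ is a pseudo-state on $\cA_k$.
\end{proposition}
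\begin{proof}
By Lemma \ref{lem:red} it is enough to show that $L(g^{\dagger}g)\ge0$ for an $S_{n-k}$-fixed
$g\in\cA_k$. Write $g$ as in Lemma \ref{lem:fixed}. For any $f\in\cA_k$ we have
$f^{\dagger}p_\alpha\in\cA_{2k-1}\subset\cA_{n-1}$, so Lemma \ref{lem:marg}(3) gives
$L(f^{\dagger}g)=L(f^{\dagger}u)$. Applying this with $f=g$ and with $f=u$, we obtain
$$L(g^{\dagger}g)=L(g^{\dagger}u)=\overline{L(u^{\dagger}g)}=L(u^{\dagger}u)
=\tr(\rho_ku^{\dagger}u).$$
For $i\le k$ we have $a-X_i\ge a-k+1\ge0$. These factors commute, so $\rho_k\ge0$.
\end{proof}

\section{The level of the local hierarchy}\label{sec:local}

Write $n=bd+s$ with $0\le s<d$.

\subsection{An exact certificate}
We will use the following theorem.

\begin{theorem}[\cite{FSP}]\label{thm:fsp}
A real quadratic form which is non-negative on $\{\pm1\}^m$ agrees on $\{\pm1\}^m$ with a sum
of squares of real polynomials of degree at most $\lceil m/2\rceil$.
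\end{theorem}

After homogenizing with one extra variable, this shows that every polynomial of degree at most
$2$ which is non-negative on $\{0,1\}^n$ is a sum of squares of degree at most
$\lfloor n/2\rfloor+1$ there.

\begin{proposition}\label{prop:upper}
The least eigenvalue of $\Omega$ is $\omega:=s(d-s)(d+1)/d$, and
$$\Omega-\omega\in\Sigma(\cA_{\lfloor n/2\rfloor+1}).$$
\end{proposition}
\begin{proof}
Let $\pi\in\End(\bC^d)$ be an orthogonal projection of rank one, and put $M=\sum_i\pi^{(i)}$.
The $\pi^{(i)}$ are commuting projections and $M$ has integer spectrum. So Theorem
\ref{thm:fsp} gives
\begin{equation}\label{eq:classical}
(M-b)(M-b-1)=\sum_\alpha q_\alpha^2
\end{equation}
with self-adjoint $q_\alpha\in\cA_{\lfloor n/2\rfloor+1}$. Put $y=\pi-1/d$, so that
$M-b=J(y)+s/d$. We have
$$\Av J(y)=0,\qquad \Av\bigl(J(y)^2\bigr)=\frac{\tr y^2}{d^2-1}\,\Omega=\frac{\Omega}{d(d+1)}.$$
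Thus the average of \eqref{eq:classical} is $(\Omega-\omega)/(d(d+1))$, which proves the second
claim. The value $\omega$ is attained on $(\Lambda^d\bC^d)^{\otimes b}\otimes\Lambda^s\bC^d$.
\end{proof}

\subsection{The threshold}
We can now locate the first improvement of the local hierarchy.

\begin{theorem}\label{thm:local}
Suppose that $d$ does not divide $n$, and let $k\ge1$. Then $\lmax(H_{K_n})=h-\omega/2<h$, and:
\begin{enumerate}
\item $\beta_k(K_n)=h$ if $k\le\min(\lfloor n/d\rfloor+1,\lfloor n/2\rfloor)$;
\item $\beta_k(K_n)<h$ for all larger $k$;
\item $\beta_k(K_n)=\lmax(H_{K_n})$ if $k\ge\lfloor n/2\rfloor+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The value of $\lmax$ and part (3) follow from \eqref{eq:H} and Proposition \ref{prop:upper}.
Part (1) follows from Proposition \ref{prop:pos}, since $L(H_{K_n})=h$.

In view of (3), it remains to prove (2) for $k=b+2$. Note that $k\le n$. Suppose that
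$\beta_k(K_n)=h$. By Lemma \ref{lem:dual} there is a pseudo-state $L'$ on $\cA_k$ with
$L'(\Omega)=0$, and by averaging we may take it to be $S_n$-invariant. Then
$L'(J(y_\alpha)^2)=0$ for every $\alpha$. The Cauchy--Schwarz inequality gives $L'(pJ(y))=0$ for
all $p\in\cA_k$ and $y\in\fs_d$.

By symmetry, $L'$ therefore satisfies \eqref{eq:rec} for all $t\le k$. These equations determine
a normalized functional on the first $k$ sites by induction on $t$. So $L'$ agrees with $L$ on
these sites.

Let $P$ be the projection onto the symmetric tensors on the first $k$ sites. Since
$X_iP=(i-1)P$, we have
$$L'(P)=\binom{k+d-1}{k}\prod_{i=1}^k\frac{a-i+1}{n-i+1}.$$
Now $b<a<b+1$, so exactly one factor, the last, is negative. This contradicts
$P=P^{\dagger}P\in\Sigma(\cA_k)$.
\end{proof}

For qubits, parts (1) and (3) cover every level.

\begin{corollary}\label{cor:pauli}
Let $d=2$ and let $n$ be odd. Then $\beta_k(K_n)=\lmax(H_{K_n})+\frac34$ for $1\le k\le(n-1)/2$,
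and level $k$ is exact for $k\ge(n+1)/2$.
\end{corollary}

\section{Invariant sums of squares}\label{sec:inv}

In this section and the next, $d=2$ and $n$ is odd. We describe three sources of sums of squares
of invariant operators.

\subsection{Functions of the total spin}
The space $(\bC^2)^{\otimes m}$ contains the representation of spin $j$ with multiplicity
\begin{equation}\label{eq:mult}
d(m,j)=\frac{2j+1}{m/2+j+1}\binom{m}{m/2-j},\qquad\text{so}\qquad
\frac1{m+1}\binom{m}{m/2-j}\le d(m,j)\le\binom{m}{m/2-j}.
\end{equation}

\begin{notation}
Put $N=(n+1)/2$ and $Z=\Omega/2+1/4$. We write $\cC_w$ for the cone of sums $\sum p^{\dagger}p$ in
which every $p$ is invariant and has weight at most $w$.
\end{notation}

The operator $Z$ acts on the spin $j$ component by $z_j=(j+\frac12)^2$, for
$j=\frac12,\frac32,\dots,\frac n2$. By \eqref{eq:H},
$$H_{K_n}=N^2-Z,\qquad \lmax(H_{K_n})=N^2-1.$$
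By Lemma \ref{lem:fft} we have $\cC_{2r}=\Sigma(\cB_r)$. So level $r$ of the swap hierarchy is exact
as soon as $Z-1\in\cC_{2r}$.

We identify a function of $j$ with the corresponding function of $Z$. If $p$ is invariant, then by
Schur--Weyl duality $\sym(p)$ is such a function, and its value at $j$ is the normalized trace of $p$
on the spin $j$ component. The cone $\cC_w$ is stable under $\sym$. Since $Z$ has weight $2$ and
commutes with all invariant operators,
\begin{equation}\label{eq:times}
q(Z)^2\,\cC_w\subset\cC_{w+2\deg q}\qquad\text{for } q\in\bR[z].
\end{equation}

\begin{lemma}\label{lem:lukacs}
If $\varphi\in\bR[z]$ is non-negative on $[0,N^2]$, then $\varphi(Z)\in\cC_{\deg\varphi+2}$.
\end{lemma}
\begin{proof}
Let $\vec J=\frac12\sum_{i<n}\sigma_i$ and $Y=\sigma_n\cdot\vec J$. The commutation relations give
$Y^2=\vec J^{\,2}-Y$, while $Z=\vec J^{\,2}+Y+1$. Hence
$$Z=(Y+1)^2,\qquad N^2-Z=\frac12\sum_{i<j}(1-s_{ij})^2 .$$
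Both lie in $\cC_2$, and $Z(N^2-Z)=(Y+1)(N^2-Z)(Y+1)$ lies in $\cC_4$.

By the Markov--Luk\'acs theorem \cite[Theorem 1.21.1]{Sz}, $\varphi$ has the form $A^2+z(N^2-z)B^2$
or $zA^2+(N^2-z)B^2$, with real polynomials $A,B$ and with each term of degree at most $\deg\varphi$.
Now apply \eqref{eq:times}.
\end{proof}

\subsection{A neighbourhood of the identity}
The next lemma will allow us to absorb small errors.

\begin{lemma}\label{lem:ball}
If $g$ is a real function of $j$ with $|g|\le n^{-5}$, then $1+g\in\cC_N$.
\end{lemma}
\begin{proof}
Split the sites into two groups, of sizes $N$ and $N-1$. Fix a spin $j$ and put $c=n/2-j$, so that
$0\le c\le N-1$. Let $P$ and $P'$ be the projections onto the spins
$$l=\frac N2-\Bigl\lceil\frac c2\Bigr\rceil,\qquad l'=\frac{N-1}2-\Bigl\lfloor\frac c2\Bigr\rfloor$$
of the two groups. They commute, are invariant and have weight at most $N$. Therefore
$$1\pm PP'=\tfrac12\bigl((P\pm P')^2+(1-P)^2+(1-P')^2\bigr)\in\cC_N .$$
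Putting $\Theta_j=\sym(PP')$, we get $1\pm\Theta_j\in\cC_N$.

We have $l+l'=j$ and $|l-l'|=\frac12$. By the Clebsch--Gordan rule, the value of $\Theta_j$ at the spin
$i$ is $D_j/d(n,i)$ if $i\le j$ and zero otherwise, where $D_j=d(N,l)\,d(N-1,l')$. So the projection
$\delta_j$ onto spin $j$ is
$$\delta_j=\frac{d(n,j)}{D_j}\,\Theta_j-\frac{d(n,j)}{D_{j-1}}\,\Theta_{j-1},$$
the second term being omitted for $j=\frac12$.

We now bound the two coefficients. In the sum $\binom nc=\sum_i\binom Ni\binom{N-1}{c-i}$, the ratio of
the term $i+1$ to the term $i$ is
$$\frac{(N-i)(c-i)}{(i+1)(N-c+i)}.$$
This is at least $1$ for $i\le(c-1)/2$ and less than $1$ for $i\ge c/2$. So the largest term has
$i=\lceil c/2\rceil$, and there are at most $N$ terms. By \eqref{eq:mult},
$$\binom nc\le N^2(N+1)D_j\le n^3D_j.$$
Hence $d(n,j)\le n^3D_j$. For $j\ge\frac32$ we also get
$d(n,j)\le\binom nc\le\binom n{c+1}\le n^3D_{j-1}$.

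It follows that $2n^3\pm\delta_j\in\cC_N$ for every $j$. Since
$2n^3\sum_j|g(j)|\le 2Nn^{-2}\le1$, the function $1+g$ is a non-negative combination of these elements
and of $1$.
\end{proof}

\subsection{Singlet pairs as a reference frame}
We now convert the certificate of Proposition \ref{prop:upper} into an invariant one. To do this we
couple a non-invariant operator to an auxiliary system carrying the dual representation. This device is
familiar from the theory of quantum reference frames \cite{BRS}. Here the auxiliary system is taken from
the $n$ given sites.

\begin{proposition}\label{prop:frame}
Let $1\le t\le N-2$ be an integer, and put
$$F(z)=\prod_{i=0}^{t-1}\frac{(N-i)^2-z}{(N-i)^2-1}.$$
There is a function $e$ of $j$ such that
$$F(Z)\,(Z-1-e)\in\cC_{N+t},$$
with $0\le e(j)\le z_j-1$ for all $j$, and $e(j)\le n^5\exp(-t^2/2n)$ for $j\le t/3$.
\end{proposition}
\begin{proof}
Let $m=n-2t$, and let $Z'$ be the analogue of $Z$ for the last $m$ sites. Apply \eqref{eq:classical} to
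these sites. We obtain self-adjoint operators $q_\alpha$ of weight at most $(m+1)/2=N-t$ such that
$$Z'-1=3\sum_\alpha\Av(q_\alpha^2),\qquad \sum_\alpha q_\alpha^2\le m^2/4.$$
Decompose $q_\alpha=\sum_\ell q_{\alpha,\ell}$ into components of integer spin $\ell$ under conjugation.
These components also have weight at most $N-t$. By Schur orthogonality,
$$Z'-1=\sum_\ell T_\ell,\qquad
T_\ell:=3\sum_\alpha\Av\bigl(q_{\alpha,\ell}^{\dagger}q_{\alpha,\ell}\bigr)\ge0 .$$

Let $\xi$ be a product of $t$ singlets on the first $2t$ sites, and let $\Pi=|\xi\rangle\langle\xi|$. We
claim that $\Pi\otimes T_\ell\in\cC_{N+t}$ for $\ell\le t$.

Again by Schur orthogonality, $T_\ell$ is a sum of operators $\sum_{\mu=-\ell}^{\ell}p_\mu^{\dagger}p_\mu$,
where the $p_\mu$ have weight at most $N-t$ and transform like an orthonormal basis of the spin $\ell$
representation. The first $2t$ sites contain spin $\ell$. So we can choose orthonormal vectors $v_\mu$ on
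these sites which transform by the dual representation. Then
$$Q=\sum_\mu|v_\mu\rangle\langle\xi|\otimes p_\mu$$
is invariant, has weight at most $N+t$, and satisfies
$Q^{\dagger}Q=\Pi\otimes\sum_\mu p_\mu^{\dagger}p_\mu$. This proves the claim.

Put $R=\sum_{\ell>t}T_\ell$. Let $e(j)$ be the normalized trace of $R$ on the spin $j$ component of the last
$m$ sites, and let $e(j)=0$ for $j>m/2$. From $0\le R\le Z'-1$ we get $0\le e(j)\le z_j-1$. By the claim,
$\sym(\Pi\otimes(Z'-1-R))$ lies in $\cC_{N+t}$. Its value at $j$ is
$$\frac{d(m,j)}{d(n,j)}\,\bigl(z_j-1-e(j)\bigr),\qquad\text{and}\qquad
\frac{d(m,j)}{d(n,j)}=\prod_{i=0}^{t-1}\frac{(N-i)^2-z_j}{(n-2i)(n-2i-1)}.$$
The last formula follows from \eqref{eq:mult}, and both of its sides vanish for $j>m/2$. Its right-hand side
is a positive multiple of $F(z_j)$. This proves the first assertion.

It remains to estimate $e(j)$ for $j\le\min(t/3,m/2)$. On the last $m$ sites, let $P_j$ be the projection onto
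spin $j$, and let $P_>$ be the projection onto the spins greater than $2t/3$. For $\ell>t$, the
Clebsch--Gordan rule gives $q_{\alpha,\ell}P_j=P_>q_{\alpha,\ell}P_j$. This operator is the spin $\ell$
component of $P_>q_\alpha P_j$, and different components are orthogonal for the Hilbert--Schmidt product.
Therefore
$$\tr(RP_j)=3\sum_\alpha\sum_{\ell>t}\|q_{\alpha,\ell}P_j\|_2^2
\le3\sum_\alpha\|P_>q_\alpha\|_2^2\le m^2\tr P_> .$$
The sum of the multiplicities $d(m,i)$ over $i\ge i_0$ is $\binom m{m/2-i_0}$. So Hoeffding's inequality gives
$$\tr P_>\le(m+1)\,2^m\exp\Bigl(-\frac{8t^2}{9m}\Bigr).$$
On the other hand $\binom m{pm}\ge 2^{mH(p)}/(m+1)$, where the binary entropy satisfies $H(p)\ge4p(1-p)$.
Together with \eqref{eq:mult} this gives
$$\tr P_j\ge\frac{2^m}{(m+1)^2}\exp\Bigl(-\frac{3j^2}{m}\Bigr)
\ge\frac{2^m}{(m+1)^2}\exp\Bigl(-\frac{t^2}{3m}\Bigr).$$
Hence $e(j)\le m^2(m+1)^3\exp(-5t^2/9m)\le n^5\exp(-t^2/2n)$.
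\end{proof}

\section{The level of the swap hierarchy}\label{sec:swap}

\subsection{}
We now combine the results of the previous sections.

\begin{theorem}\label{thm:swap}
Let $d=2$, let $n\ge3$ be odd, and let $r_n$ be the first level at which the swap hierarchy is exact for $K_n$.
\begin{enumerate}
\item For $1\le r\le(n-1)/4$ we have $\beta_r^{\sw}(K_n)=\lmax(H_{K_n})+\frac34$. In particular
$r_n\ge(n+1)/4$.
\item For all sufficiently large $n$ we have $r_n\le n/4+10\sqrt{n\log n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The inequality $\beta^{\sw}_r\ge\beta_{2r}$ and Corollary \ref{cor:pauli} give the lower bound. For the
upper bound, take $Y$ as in the proof of Lemma \ref{lem:lukacs}. We have $Y\in\cB_1$ and
$\sym(Y)=\Omega/n-3/2$. So
$$\sym\bigl((Y+\tfrac32)^2\bigr)=Z+\sym(Y)+\tfrac54=\Bigl(\frac12+\frac1n\Bigr)\Omega ,$$
and $\beta_1^{\sw}(K_n)\le h$. Finally, $4r_n>n-1$ and $n$ is odd, so $4r_n\ge n+1$.

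(2) Put $t=\lceil6\sqrt{n\log n}\rceil$ and $z_*=t^2/9$. We take $n$ large enough that
$$z_*-1\ge t^2/16,\qquad t\le N-2,\qquad N^2\le2(N-t)^2-1 .$$
Let $F$ and $e$ be as in Proposition \ref{prop:frame}. We will show that $Z-1\in\cC_{N+3t}$.

The error $e$ is small only for small spins, so we first cut off the large ones. Let $\mathsf T_t$ be the
Chebyshev polynomial of degree $t$, and put
$$y(z)=1+\frac{2(z_*-z)}{N^2-z_*},\qquad q(z)=\frac{\mathsf T_t(y(z))}{\mathsf T_t(y(1))}.$$
On $[0,z_*]$ the polynomial $q$ is positive and decreasing, with $q(1)=1$. On $[z_*,N^2]$ we have
$|y(z)|\le1$. Moreover $y(1)\ge1+t^2/8N^2$, and
$\mathsf T_t(1+\delta)\ge\frac12(1+\sqrt{2\delta})^t$ for $\delta\ge0$. So on $[z_*,N^2]$
$$q(z)^2\le4\Bigl(1+\frac t{2N}\Bigr)^{-2t}\le4\exp\Bigl(-\frac{t^2}{2N}\Bigr)\le4n^{-18}.$$
In particular $q^2\ge1$ on $[0,1]$ and $q^2\le1$ on $[1,N^2]$.

Put $W=Fq^2$. This is a polynomial of degree $3t$ with $W(1)=1$. On $[0,1]$ every factor of $F$ is at least
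$1$. On $[1,N^2]$ every factor has absolute value at most $1$, because $N^2\le2(N-t)^2-1$. Keeping only the
factor with $i=0$, we get
$$W(z)\ge\frac{N^2-z}{N^2-1}\quad\text{on }[0,1],\qquad
W(z)\le\frac{N^2-z}{N^2-1}\quad\text{on }[1,N^2].$$
Consequently the polynomial
$$\varphi(z)=\frac{1-W(z)}{z-1}-\frac1{N^2},$$
which has degree $3t-1$, is non-negative on $[0,N^2]$.

Next we bound $W(z_j)e(j)$. If $z_j<z_*$, then $j<t/3$ and $e(j)\le n^{-13}$. If $z_j\ge z_*$, then
$|W(z_j)|\le4n^{-18}$ and $e(j)\le n^2$. In both cases $|W(z_j)e(j)|\le n^{-13}$. Define
$$g(\tfrac12)=0,\qquad g(j)=\frac{N^2\,W(z_j)\,e(j)}{(z_j-1)^2}\quad\text{for }j\ge\tfrac32 .$$
Then $|g|\le n^{-5}$. Since $e(\frac12)=0$, we have $(Z-1)^2g=N^2W(Z)e$ on every spin component. This gives
the identity
$$Z-1=q(Z)^2F(Z)(Z-1-e)\;+\;(Z-1)^2\varphi(Z)\;+\;\frac{(Z-1)^2}{N^2}\,(1+g).$$
By \eqref{eq:times}, the three terms lie respectively
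\begin{itemize}
\item in $\cC_{N+3t}$, by Proposition \ref{prop:frame};
\item in $\cC_{3t+3}$, by Lemma \ref{lem:lukacs};
\item in $\cC_{N+2}$, by Lemma \ref{lem:ball}.
\end{itemize}
Thus $Z-1\in\cC_{N+3t}$, and $r_n\le\lceil(N+3t)/2\rceil\le n/4+10\sqrt{n\log n}$ for large $n$.
\end{proof}

\section{Arbitrary graphs}\label{sec:graphs}

\subsection{}
We keep $d=2$, and now allow $n$ to have either parity.

\begin{corollary}
Let $n\ge3$.
\begin{enumerate}
\item If level $k$ of the Pauli hierarchy is exact for all unweighted graphs on $n$ vertices, then $k\ge n/2$.
\item The first level of the swap hierarchy which is exact for all graphs on $n$ vertices lies between $n/4$
and $\lceil n/2\rceil$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bound in (2) is proved in \cite{BCEHK}. For odd $n$, the lower bounds are Corollary \ref{cor:pauli}
and Theorem \ref{thm:swap}.

For even $n$, add an isolated vertex to $K_{n-1}$. The tensor product of $L$ with the normalized trace on the new
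site is still a pseudo-state on $\cA_k$ for $k\le(n-2)/2$. Indeed, if $p=\sum_\alpha p_\alpha\otimes\sigma^\alpha$,
where $\sigma^\alpha$ runs over the identity and the three Pauli matrices, then its value on $p^{\dagger}p$ is
$\sum_\alpha L(p_\alpha^{\dagger}p_\alpha)$. So exactness requires $k\ge n/2$ in the Pauli hierarchy, and
$2r\ge n/2$ in the swap hierarchy.
\end{proof}

\begin{remark}
For classical Max-Cut, Theorem \ref{thm:fsp} shows that the odd complete graph is a worst case. We do not claim
this in the quantum setting. Theorem \ref{thm:swap} shows that if the bound $\lceil n/2\rceil$ of \cite{BCEHK} is
asymptotically sharp, then it is attained on graphs other than the complete ones.
\end{remark}

\end{document}
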